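\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{itemsep=0.12cm,label=\upshape(\alph*)}

\renewcommand{\thesubsection}{\thesection\Alph{subsection}}
\numberwithin{equation}{subsection}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Notation}[equation]{Notation}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Conclusion}[equation]{Conclusion}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\mon}{\mathcal{S}}
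\newcommand{\B}{\mathcal{B}}
\newcommand{\Pa}{\mathcal{P}\mathrm{a}}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\ar}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title{Linear relations, diagram monoids and cryptanalysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Temperley--Lieb, Motzkin, Brauer and partition monoids have been proposed as platforms for key exchange, because the big representations of their truncations put them out of reach of the linear decomposition attack. We show that linear algebra breaks these platforms nevertheless. On all of them, and on all of their cell truncations, every key exchange of Shpilrain--Ushakov or Stickel type can be broken in polynomial time, however the commuting elements are chosen.

The main theorem is a deterministic polynomial-time solution of the Diffie--Hellman problem for commuting linear relations. Its commutation hypothesis is essential: if the secrets only have to commute on one orbit, then the Temperley--Lieb monoid carries a key exchange equivalent to the classical Diffie--Hellman protocol.
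\end{abstract}

\subjclass[2020]{Primary: 94A60, 20M30; Secondary: 18M05, 47A06}
\keywords{Diagram monoids, linear relations, representation gap, linear decomposition attack}

\maketitle
\tableofcontents

\section{Introduction}

This paper shows that a big representation gap does not protect a monoid against attacks by linear algebra.

\subsection{Key exchange from commuting elements}\label{SS:Protocol}

Many protocols of noncommutative cryptography have the following form. A monoid $\mon$ and an element $g\in\mon$ are public. Party A draws a secret pair $(a,a')$ of elements of $\mon$, and party B independently draws a secret pair $(b,b')$. The two distributions are arranged so that always
\begin{gather}\label{Eq:Commute}
ab=ba,\qquad a'b'=b'a'.
\end{gather}
The parties publish $x=aga'$ and $y=bgb'$, and their key is $aya'=bxb'$. We call this a \emph{commuting protocol} on $\mon$. The protocols of Diffie--Hellman \cite{DH}, Ko--Lee et al.\ \cite{KL}, Stickel \cite{St} and Shpilrain--Ushakov \cite{SU} all follow this pattern, with $\mon$ acting on a set in the first case. To \emph{break} the protocol is to compute the key from the public data.

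\subsection{Linear attacks and diagram monoids}

If $\mon$ consists of matrices, then $y\mapsto aya'$ is a linear map, and anyone can evaluate it on messages of B that they have produced themselves. Interpolation then gives the key. This is the linear decomposition attack of Myasnikov--Roman'kov \cite{MR}; see \cite{Ts}, \cite{BKT} for closely related methods. It applies to any monoid with a small and efficiently computable faithful representation.

Khovanov--Sitaraman--Tubbenhauer \cite{KST} therefore proposed to look for monoids whose smallest nontrivial representation is big, and called its dimension the \emph{representation gap}. Their candidates are the partition monoid $\Pa_n$, its classical submonoids, and truncations of these. For example, they show that suitable truncations of the Temperley--Lieb monoid $\TL_n$ have gap at least of order $2^nn^{-5/2}$ in characteristic zero, although diagrams are multiplied in polynomial time. Gaps of further diagram monoids were studied in \cite{Ar}, \cite{Li} and \cite{ST}.

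In \cite{KST} a big gap is put forward only as a necessary condition for security. Whether diagram monoids carry a secure commuting protocol has, as far as we know, remained open; see also the discussion in the introduction of \cite{FST}.

\subsection{Linear relations and the main results}

We answer this question negatively. A \emph{linear relation} on a vector space $V$ is a subspace of $V\oplus V$, thought of as a partially defined and multivalued linear map. Linear relations form a monoid $\Rel(V)$, which acts on the set of subspaces of $V$. We prove the following.

\begin{enumerate}
\item \emph{Commuting linear relations} (Theorem \ref{T:Main}). Let $V$ have dimension $n$ over any field. Suppose we are given $b_1,\dots,b_r\in\Rel(V)$ and subspaces $g$, $a(g)$, $b(g)$. Here $a$ is an unknown relation commuting with all $b_i$, and $b$ is an unknown product of the $b_i$, of any length. Then $ab(g)$ can be computed deterministically with $O(rn^{12})$ field operations.

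\item \emph{Diagram monoids} (Theorem \ref{T:Diagram}). Every commuting protocol with efficiently sampled secrets on a submonoid of $\Pa_n$ can be broken in polynomial time. This remains true after the diagrams with few through strands are collapsed to zero. Thus it holds for all diagram monoids in \cite{KST} and for all of their cell truncations. No generators need to be public: it suffices that the attacker can run the key generation of B.

\item \emph{Commutation on one orbit} (Theorem \ref{T:DH}). There are two submonoids of $\TL_n$ whose actions commute on the orbit of $g$, and for which the resulting key exchange is equivalent to Diffie--Hellman in $\F_p^{\ast}$, with $n$ polynomial in $\log p$.
\end{enumerate}

The link between (a) and (b) is that $\Pa_n$ embeds into $\Rel(\F_2^n)$. Part (c) shows that agreement of the two keys is not enough for an attack, unless Diffie--Hellman itself is insecure. Some structure of commuting relations has to be used.

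\subsection{The idea of the attack}

The equation $ab=ba$ says that each path $v\ar{a}w\ar{b}w'$ can be completed to a square by some $v\ar{b}v'\ar{a}w'$. For matrices $v'=bv$. For relations, $v'$ is the solution of a linear system that involves both secrets, and this is what obstructs interpolation.

We find a subspace $Q$, depending only on the $b_i$, such that modulo $Q$ there is a formula for $v'$ in which $a$ enters linearly. The formula stays linear when it is iterated along a word in the $b_i$. Hence all computations that B could perform fit into one vector space of dimension $O(n^3)$, from which we read off the sum of the key and $Q$. Duality gives the intersection of the key with $Q$, and one more linear system glues the two pieces together.

\subsection{Further directions}

The exponent $12$ comes from plain Gaussian elimination. We have neither optimized nor implemented the attack, and it finds the key without finding the secrets. We do not treat protocols that are not based on commuting elements. We also do not treat diagram monoids that record extra data, such as the number of closed loops, and it would be interesting to know whether these can be attacked as well.

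\section{Linear relations}

\begin{Notation}
We work over an arbitrary field $\K$, and all vector spaces are finite-dimensional. Subspaces are given by bases, and running times count operations in $\K$.
\end{Notation}

\subsection{The basics}

A \emph{linear relation} $a\colon V\to V'$ is a subspace $a\subset V\oplus V'$. We write $v\ar{a}v'$ for $(v,v')\in a$. Composition is in operator notation, so $v\ar{ab}v''$ means that $v\ar{b}v'\ar{a}v''$ for some $v'$. The \emph{converse} $a^{-1}$ is obtained by reversing all arrows, and $(ab)^{-1}=b^{-1}a^{-1}$. For a subspace $Y\subset V$ we let
\begin{gather*}
a(Y)=\{v'\in V'\mid v\ar{a}v'\text{ for some }v\in Y\}.
\end{gather*}
This operation preserves inclusions, and $(ab)(Y)=a(b(Y))$. Arrows with the same label can be added and subtracted. In particular, two $a$-images of the same vector differ by an element of $a(0)$.

Let $Y^\perp\subset V^\ast$ denote the annihilator of $Y$. The \emph{dual} $a^\vee\colon V^\ast\to(V')^\ast$ consists of all $(\varphi,\varphi')$ such that $\varphi(v)=\varphi'(v')$ whenever $v\ar{a}v'$. The next lemma is standard.

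\begin{Lemma}\label{L:Dual}
We have $(ab)^\vee=a^\vee b^\vee$, $(a^{-1})^\vee=(a^\vee)^{-1}$ and $a(Y)^\perp=a^\vee(Y^\perp)$.
\end{Lemma}

\begin{proof}
The second formula and $a^\vee b^\vee\subset(ab)^\vee$ are immediate. Let $(\varphi,\varphi')\in(ab)^\vee$. The functional
\begin{gather*}
b\oplus a\to\K,\qquad\big((u,v),(v',w)\big)\mapsto\varphi(u)-\varphi'(w),
\end{gather*}
vanishes where $v=v'$, so it equals $\psi(v-v')$ for some functional $\psi$. This says that $\varphi\ar{b^\vee}\psi\ar{a^\vee}\varphi'$. The last formula is the first one for the relation $Y\colon0\to V$.
\end{proof}

\subsection{Split subspaces and rank}

Fix a decomposition $V=V_1\oplus V_2$, and use $V^\ast=V_1^\ast\oplus V_2^\ast$ on the dual side.

\begin{Definition}
For a subspace $Y\subset V$ let
\begin{gather*}
Y^\circ=(Y\cap V_1)\oplus(Y\cap V_2),\qquad\rk(Y)=\dim Y-\dim Y^\circ.
\end{gather*}
We call $Y$ \emph{split} if $Y=Y^\circ$. A relation on $V$ is \emph{split} if it is the direct sum of a relation on $V_1$ and a relation on $V_2$.
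\end{Definition}

Products and duals of split relations are split. So are intersections of split subspaces, and their images under split relations.

\begin{Lemma}\label{L:Rank}
If $Y\subset Z+Y^\circ$ and $Y^\perp\subset Z^\perp+(Y^\perp)^\circ$, then $\rk(Y)\leq\rk(Z)$.
\end{Lemma}

\begin{proof}
Let $\pr_1\in\End(V)$ be the projection onto $V_1$, and consider the pairing $(\varphi,v)\mapsto\varphi(\pr_1v)$. On $Y^\perp\times Y$ its left and right kernels are $(Y^\perp)^\circ$ and $Y^\circ$, so its rank there is $\rk(Y)$. The hypotheses give $Y=(Y\cap Z)+Y^\circ$ and $Y^\perp=(Y^\perp\cap Z^\perp)+(Y^\perp)^\circ$. Hence the pairing still has rank $\rk(Y)$ on $(Y^\perp\cap Z^\perp)\times(Y\cap Z)$. This is contained in $Z^\perp\times Z$, where the rank is $\rk(Z)$.
\end{proof}

\subsection{Diagrams as linear relations}

A \emph{diagram} $d\colon m\to n$ is a set partition of $m$ bottom and $n$ top points. Its \emph{through strands} are the blocks meeting both rows. To form $dd'$ one stacks $d$ on top of $d'$ and keeps the partition of the outer rows into connected components, while $d\otimes d'$ places $d$ to the left of $d'$. The diagrams $n\to n$ form the partition monoid $\Pa_n$.

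\begin{Definition}
Let $[d]\subset\K^m\oplus\K^n$ be the space of functions on the $m+n$ points that are constant on each block of $d$.
\end{Definition}

\begin{Lemma}\label{L:Embed}
We have $[dd']=[d][d']$, and $\rk([d])$ is the number of through strands of $d$. The diagram $d$ can be recovered from $[d]$. In particular, $\Pa_n$ embeds into $\Rel(\K^n)$.
\end{Lemma}

\begin{proof}
A function on the outer rows lies in $[d][d']$ if and only if it extends to the middle row so as to be constant on each component of the stacked diagram. This happens precisely when it is constant on the blocks of $dd'$. The indicator functions of the blocks form a basis of $[d]$, and those supported in one row form a basis of $[d]^\circ$. Finally, two points lie in one block if and only if all functions in $[d]$ agree on them.
\end{proof}

\begin{Remark}
This construction is familiar from network theory, where $[d]$ is the space of potentials on a system of ideal wires, see \cite{BF}. It should not be confused with representations by binary relations on finite sets as in \cite{EJK}, whose size is measured by the cardinality of the set.
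\end{Remark}

\section{Commuting relations and the attack}\label{S:Attack}

\begin{Notation}\label{N:Setup}
In this section $V=V_1\oplus V_2$ has dimension $n$. We fix a finite list $\B$ of split relations on $V$ and two subspaces $g,x\subset V$. We write $\langle\B\rangle$ for the monoid generated by $\B$. A \emph{witness} is a split relation $a$ with
\begin{gather*}
a(g)=x,\qquad ab=ba\quad\text{for all }b\in\B.
\end{gather*}
Witnesses appear in the proofs, but are never part of the input.
\end{Notation}

\begin{Remark}
For $V_1=0$ all relations and subspaces are split, so the decomposition is no restriction. It is only needed for the Rees factors in Section \ref{S:Diagram}.
\end{Remark}

\subsection{Canonical subspaces}

\begin{Definition}
We define four subspaces of $V$.
\begin{enumerate}
\item $C$ is the largest subspace with $C\subset b^{-1}(C)$ for all $b\in\B$.
\item $N$ is the smallest subspace with $b^{-1}(N)\subset N$ for all $b\in\B$.
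\item $U$ is the largest subspace of $x^\circ$ with $U\subset b(U)$ for all $b\in\B$.
\item $Q=C\cap N$.
\end{enumerate}
\end{Definition}

The subspaces $C$, $N$ and $U$ are obtained from $V$, $0$ and $x^\circ$ by iterating
\begin{gather*}
Y\mapsto Y\cap\bigcap_{b\in\B}b^{-1}(Y),\qquad
Y\mapsto Y+\sum_{b\in\B}b^{-1}(Y),\qquad
Y\mapsto Y\cap\bigcap_{b\in\B}b(Y),
\end{gather*}
respectively, at most $n$ times. In particular, $U$ is split.

\begin{Example}
If $\B$ consists of invertible matrices, then $C=V$ and $N=Q=0$. If $\B$ consists of the relation on $\K^2$ given by the cup-cap diagram, then $C=N=Q$ is the line of constant functions.
\end{Example}

\begin{Remark}
For a single relation the first two iterations are the Wong sequences of a matrix pencil \cite{Wo}. See \cite{BSTW} for the structure of one linear relation, and \cite{IKQS} for an algorithmic use of generalized Wong sequences.
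\end{Remark}

The following dimension count drives the attack.

\begin{Lemma}\label{L:Fitting}
Let $c\in\Rel(V)$, and let $X,Y\subset V$ satisfy $X\subset c^{-1}(X)$ and $c^{-1}(Y)\subset Y$. Then $W=X\cap Y$ satisfies
\begin{gather*}
W\subset c^{-1}(W),\qquad c(0)\cap X\subset W.
\end{gather*}
\end{Lemma}

\begin{proof}
Choosing images of a basis gives a linear map $h\colon X\to X$ with $v\ar{c}hv$ for all $v\in X$. Consider the composite $X\ar{h}X\to X/W$. Its kernel lies in $X\cap c^{-1}(Y)\subset W$, and has dimension at least $\dim W$. So the kernel is $W$ and the composite is surjective. The first of these facts gives $h(W)\subset W$, and hence $W\subset c^{-1}(W)$.

Let $u\in c(0)\cap X$. By surjectivity $u=hv+w$ with $v\in X$ and $w\in W$. Subtracting $v\ar{c}hv$ from $0\ar{c}u$ gives $-v\ar{c}w$. Thus $v\in X\cap c^{-1}(Y)\subset W$, and so $u\in h(W)+W=W$.
\end{proof}

\begin{Lemma}\label{L:Q}
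For each witness $a$ and each $b\in\B$ we have:
\begin{enumerate}
\item $Q\subset b^{-1}(Q)$ and $b(0)\cap C\subset Q$.
\item $Q\subset a^{-1}(Q)\subset C$.
\item $a(0)\subset U$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\textit{(a).} Apply Lemma \ref{L:Fitting} to $c=b$, $X=C$ and $Y=N$.

\textit{(b).} The converses of $a$ and of any $b\in\B$ commute, so
\begin{gather*}
a^{-1}(C)\subset a^{-1}b^{-1}(C)=b^{-1}\big(a^{-1}(C)\big),\qquad
b^{-1}\big(a^{-1}(N)\big)=a^{-1}b^{-1}(N)\subset a^{-1}(N).
\end{gather*}
Maximality of $C$ and minimality of $N$ give $a^{-1}(C)\subset C$ and $N\subset a^{-1}(N)$. Hence $a^{-1}(Q)\subset C$, and Lemma \ref{L:Fitting} applies to $c=a$ with the roles exchanged, that is, with $X=N$ and $Y=C$.

\textit{(c).} The subspace $a(0)$ is split and lies in $a(g)=x$, so it lies in $x^\circ$. Moreover, $a(0)\subset a(b(0))=b(a(0))$ for all $b\in\B$.
\end{proof}

\subsection{Completing squares}

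For $b\in\B$ consider the linear map $b\to V\oplus V/C$ given by $(v,v')\mapsto(v,v'+C)$. Choose a linear section over its image, take the second coordinate of the section, and extend linearly. This gives a linear map $T_b\colon V\oplus V/C\to V$ such that
\begin{gather}\label{Eq:T}
v\ar{b}v'\quad\Longrightarrow\quad v\ar{b}T_b(v,v'+C)\ \text{ and }\ T_b(v,v'+C)\in v'+C.
\end{gather}
We make these choices by a fixed rule, say Gaussian elimination on reduced echelon bases, so that $T_b$ depends only on $b$ and $C$.

For a witness $a$ let $a^+=a+(0\oplus Q)$. Thus $v\ar{a^+}w$ means that $v\ar{a}w+q$ for some $q\in Q$.

\begin{Lemma}\label{L:Square}
Let $a$ be a witness, let $b\in\B$, and suppose that $v\ar{a^+}w\ar{b}w'$. Then $w'\in a^+(V)$. Moreover, for every $u$ with $u\ar{a^+}w'$ we have
\begin{gather*}
v\ar{b}T_b(v,u+C)\ar{a^+}w'.
\end{gather*}
\end{Lemma}

\begin{proof}
We have $v\ar{a}w+q$ with $q\in Q$. By Lemma \ref{L:Q}(a) there is $q'\in Q$ with $q\ar{b}q'$, so $w+q\ar{b}w'+q'$. Since $ba=ab$, there is $v_1$ with
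\begin{gather*}
v\ar{b}v_1\ar{a}w'+q'.
\end{gather*}
In particular $v_1\ar{a^+}w'$. If also $u\ar{a^+}w'$, then $u-v_1\in a^{-1}(Q)\subset C$ by Lemma \ref{L:Q}(b). So $v_2=T_b(v,u+C)$ equals $T_b(v,v_1+C)$. By \eqref{Eq:T} we have $v\ar{b}v_2$, and together with Lemma \ref{L:Q} we get
\begin{gather*}
v_2-v_1\in b(0)\cap C\subset Q\subset a^{-1}(Q).
\end{gather*}
Hence $v_2-v_1\ar{a^+}0$. Adding $v_1\ar{a^+}w'$ gives $v_2\ar{a^+}w'$.
\end{proof}

\subsection{A cover of cubic dimension}

The attacker cannot apply Lemma \ref{L:Square} directly, since $u$ depends on the witness. So we keep the witness as a pair of indeterminate linear maps $(L,R)$. One should think of $L$ as lifting $x$ to $g$ along $a$, and of $R$ as choosing preimages under $a^+$.

\begin{Definition}
Let
\begin{gather*}
\widetilde V=\Hom\big(\End(V)\oplus\End(V),V\big)\oplus V,
\end{gather*}
which has dimension $2n^3+n$, and let $\pi\colon\widetilde V\to V$ be the second projection. Define $\iota\colon x\to\widetilde V$ by $\iota(w)=\big((L,R)\mapsto Lw,\;w\big)$. For $b\in\B$ define a linear relation $\tilde b$ on $\widetilde V$ by
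\begin{gather*}
(\Theta,w)\ar{\tilde b}(\Theta',w')\quad\Longleftrightarrow\quad
\begin{cases}
w\ar{b}w',\text{ and}\\
\Theta'(L,R)=T_b\big(\Theta(L,R),Rw'+C\big)\text{ for all }L,R.
\end{cases}
\end{gather*}
The \emph{cover} is the smallest subspace $S\subset\widetilde V$ with $\iota(x)\subset S$ and $\tilde b(S)\subset S$ for all $b\in\B$.
\end{Definition}

Arrows lift to the cover: if $s\in S$ and $\pi(s)\ar{b}w'$, then $s\ar{\tilde b}s'$ for some $s'\in S$ with $\pi(s')=w'$.

\begin{Definition}\label{D:FD}
We define two vector spaces of linear maps. In both, $b$ runs over $\B$ and $(s,s')$ runs over $\tilde b\cap(S\oplus S)$.
\begin{enumerate}
\item $F$ consists of all $f\colon S\to V$ with $f(\iota(x))\subset g$ and $\big(f(s),f(s')\big)\in b$.
\item $D$ consists of all $\delta\colon S\to Q$ with $\delta(\iota(x))\subset U$ and $\big(\delta(s),\delta(s')\big)\in b+(U\oplus0)$.
\end{enumerate}
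\end{Definition}

Both spaces are cut out by linear equations that do not mention a witness. Still, every witness is reflected in them:

\begin{Proposition}\label{P:Lift}
For each witness $a$ there are $f\in F$ and $\delta\in D$ such that
\begin{gather}\label{Eq:Lift}
f(s)\ar{a}\pi(s)-\delta(s)\qquad\text{for all }s\in S.
\end{gather}
\end{Proposition}

\begin{proof}
\textit{The map $f$.} Since $x=a(g)$, we can choose $L\in\End(V)$ with $Lw\in g$ and $Lw\ar{a}w$ for all $w\in x$. Choose $R\in\End(V)$ with $Rw\ar{a^+}w$ for all $w\in a^+(V)$. Put $f(\Theta,w)=\Theta(L,R)$. Then $f(\iota(x))\subset g$, and the subspace
\begin{gather*}
S'=\{s\in S\mid f(s)\ar{a^+}\pi(s)\}
\end{gather*}
contains $\iota(x)$. Let $s\in S'$ and $s\ar{\tilde b}s'$. Then $f(s)\ar{a^+}\pi(s)\ar{b}\pi(s')$, and
\begin{gather*}
f(s')=T_b\big(f(s),R\pi(s')+C\big).
\end{gather*}
Lemma \ref{L:Square} shows that $\pi(s')\in a^+(V)$, so it applies with $u=R\pi(s')$ and gives
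\begin{gather*}
f(s)\ar{b}f(s')\ar{a^+}\pi(s').
\end{gather*}
The second arrow shows that $\tilde b(S')\subset S'$, so $S'=S$ by minimality. The first arrow then shows that $f\in F$.

\textit{The map $\delta$.} Since $S'=S$, we can define a linear map $\delta\colon S\to Q$ on a basis so that \eqref{Eq:Lift} holds. For $s\in\iota(x)$ we also have $f(s)\ar{a}\pi(s)$, so $\delta(s)\in a(0)\subset U$ by Lemma \ref{L:Q}(c). Now let $s\in S$ and $s\ar{\tilde b}s'$. Then $f(s)\ar{b}f(s')\ar{a}\pi(s')-\delta(s')$. Since $ab=ba$, there is $w$ with
\begin{gather*}
f(s)\ar{a}w\ar{b}\pi(s')-\delta(s').
\end{gather*}
By \eqref{Eq:Lift} we have $w=\pi(s)-\delta(s)+u$ with $u\in a(0)\subset U$. Subtracting the last displayed arrow from $\pi(s)\ar{b}\pi(s')$ gives $\delta(s)-u\ar{b}\delta(s')$. Hence $\delta\in D$.
\end{proof}

\subsection{A formula for the key}

\begin{Definition}
For subspaces $y,z\subset V$ let
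\begin{gather*}
\Phi(y,z)=\pi\big(\{s\in S\mid f(s)\in y\text{ for all }f\in F,\text{ and }\delta(s)\in z\text{ for all }\delta\in D\}\big).
\end{gather*}
\end{Definition}

\begin{Proposition}\label{P:Bounds}
We have the following.
\begin{enumerate}
\item $\Phi(y,z)\subset a(y)+z$ for every witness $a$ and all subspaces $y,z$.
\item If $b\in\langle\B\rangle$ and $b(U)\cap Q\subset z$, then $b(x)\subset\Phi(b(g),z)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\textit{(a).} Take $f$ and $\delta$ from Proposition \ref{P:Lift}. If $f(s)\in y$ and $\delta(s)\in z$, then \eqref{Eq:Lift} gives $\pi(s)\in a(y)+z$.

\textit{(b).} Write $b=b_\ell\cdots b_1$ with $b_t\in\B$ and $\ell\geq0$. Any $w\in b(x)$ is the end of a path $w_0\ar{b_1}\cdots\ar{b_\ell}w_\ell=w$ with $w_0\in x$. Lift it to a path $s_0,\dots,s_\ell$ in $S$ with $s_0=\iota(w_0)$ and $\pi(s_t)=w_t$. Each $f\in F$ sends the lift to a path with labels $b_1,\dots,b_\ell$ that starts in $g$. So $f(s_\ell)\in b(g)$.

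Let $U_t=b_t\cdots b_1(U)$. By induction $U\subset U_t$. For $\delta\in D$ we have $\delta(s_0)\in U_0$, and $\delta(s_t)$ is a $b_t$-image of an element of $\delta(s_{t-1})+U$. Hence $\delta(s_t)\in U_t$ for all $t$, and $\delta(s_\ell)\in b(U)\cap Q\subset z$. Thus $w=\pi(s_\ell)\in\Phi(b(g),z)$.
\end{proof}

We can repeat the whole construction on $V^\ast$, starting from the duals of the members of $\B$ and the subspaces $g^\perp$ and $x^\perp$. We denote the results by $C^\vee$, $N^\vee$, $Q^\vee$, $\Phi^\vee$ and so on. By Lemma \ref{L:Dual}, the dual of a witness is a witness for the dual data. The same lemma shows that taking annihilators exchanges the conditions defining $C$ and $N$. So $C^\vee=N^\perp$ and $N^\vee=C^\perp$, and
\begin{gather}\label{Eq:DualQ}
Q^\vee=(C+N)^\perp\subset Q^\perp.
\end{gather}

\begin{Definition}
For a subspace $y\subset V$ let
\begin{gather*}
\kappa(y)=\Phi\Big(y,\;Q\cap\Phi^\vee(y^\perp,Q^\perp)^\perp\Big).
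\end{gather*}
\end{Definition}

This is the attack.

\begin{Theorem}\label{T:Main}
Let $\B$ have $r\geq1$ members.
\begin{enumerate}
\item If $a$ is a witness and $y=b(g)$ for some $b\in\langle\B\rangle$, then
\begin{gather*}
\kappa(y)=a(y)=b(x).
\end{gather*}
\item The subspace $\kappa(y)$ can be computed from $\B$, $g$, $x$ and $y$ by a deterministic algorithm with $O(rn^{12})$ operations.
\end{enumerate}
\end{Theorem}

\begin{proof}
\textit{(a).} Let $k=a(y)=ab(g)=ba(g)=b(x)$. By Lemma \ref{L:Dual} we have $y^\perp=b^\vee(g^\perp)$ and $k^\perp=a^\vee(y^\perp)=b^\vee(x^\perp)$. We apply Proposition \ref{P:Bounds} to the dual data with $z=Q^\perp$, where the hypothesis of part (b) holds by \eqref{Eq:DualQ}. This gives
\begin{gather*}
k^\perp\subset\Phi^\vee(y^\perp,Q^\perp)\subset k^\perp+Q^\perp.
\end{gather*}
Taking annihilators and intersecting with $Q$ yields $Q\cap\Phi^\vee(y^\perp,Q^\perp)^\perp=k\cap Q$. So $\kappa(y)=\Phi(y,k\cap Q)$. Since $b(U)\subset b(x)=k$, Proposition \ref{P:Bounds} for the original data gives
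\begin{gather*}
k\subset\Phi(y,k\cap Q)\subset k+(k\cap Q)=k.
\end{gather*}

\textit{(b).} The subspaces $C$, $N$, $U$, $Q$ and the maps $T_b$ take $O(rn^4)$ operations. The cover is reached from $\iota(x)$ in $O(n^3)$ rounds, each adding $r$ images at a cost of $O(n^9)$ per image. The conditions in Definition \ref{D:FD} only need to be imposed on bases. So each of $F$ and $D$ is the solution space of $O(rn^4)$ linear equations in $O(n^4)$ unknowns, which takes $O(rn^{12})$ operations to find. Given bases of $F$ and $D$, a value of $\Phi$ comes from $O(n^5)$ equations in $O(n^3)$ unknowns. The dual side has the same cost.
\end{proof}

\subsection{Certificates and essential members}

We need two supplements in order to treat Rees factors and protocols without public generators. The first gives information about $a(y)$ when nothing is known about $y$.

\begin{Definition}
A subspace $y$ is \emph{certified} if $k=\kappa(y)$ satisfies
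\begin{gather*}
k\subset\Phi(y,k^\circ),\qquad k^\perp\subset\Phi^\vee\big(y^\perp,(k^\perp)^\circ\big).
\end{gather*}
\end{Definition}

This can be tested within the time bound of Theorem \ref{T:Main}.

\begin{Lemma}\label{L:Certified}
Let $a$ be a witness.
\begin{enumerate}
\item If $y$ is certified, then $\rk(\kappa(y))\leq\rk(a(y))$.
\item If $y=b(g)$ with $b\in\langle\B\rangle$, then $y$ is certified.
\end{enumerate}
\end{Lemma}

\begin{proof}
\textit{(a).} By Proposition \ref{P:Bounds}(a) and its dual, Lemma \ref{L:Rank} applies to $Y=\kappa(y)$ and $Z=a(y)$.

\textit{(b).} We have $k=b(x)$ by Theorem \ref{T:Main}. The subspace $b(U)\subset k$ is split, so it lies in $k^\circ$. Proposition \ref{P:Bounds}(b) gives the first inclusion, and the same argument on $V^\ast$ gives the second.
\end{proof}

The second supplement says that few members of a long list matter. Keep $g$ and $x$ fixed, and call the tuple
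\begin{gather*}
(C,N,U,S,F,D,C^\vee,N^\vee,U^\vee,S^\vee,F^\vee,D^\vee)
\end{gather*}
the \emph{profile} of $\B$. It does not depend on the order of the list. It determines the function $\kappa$ and the set of certified subspaces. An entry of the list is \emph{essential} if deleting it changes the profile.

\begin{Lemma}\label{L:Essential}
A list of any length has $O(n^4)$ essential entries.
\end{Lemma}

\begin{proof}
Consider one of the twelve spaces, and freeze the preceding ones at their values for $\B$. The space is then the smallest or the largest subspace of a fixed space of dimension $O(n^4)$, subject to a condition independent of $\B$ and to one condition for each $b\in\B$. Here we use that $T_b$ depends only on $b$ and $C$.

Start by imposing the conditions of no member of $\B$. As long as the resulting subspace violates the condition of some member, mark that member and impose its condition too. The subspace changes strictly and monotonically, so after $O(n^4)$ steps it has reached its value for $\B$.

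Do this for all twelve spaces. If a sublist contains all marked entries, then its twelve spaces agree with those of $\B$, as one sees by going through them in order. Thus only marked entries can be essential.
\end{proof}

\section{Diagram monoids}\label{S:Diagram}

We now take $\K=\F_2$.

\subsection{Platforms and truncations}

\begin{Definition}
Let $\mon\subset\Pa_n$ be a submonoid, and let $I_l\subset\mon$ be the ideal of diagrams with fewer than $l$ through strands. The \emph{diagram platform} $\mon/I_l$ is the Rees factor in which $I_l$ is collapsed to a zero element. If $I_l$ is empty, for example if $l=0$, then we let $\mon/I_l=\mon$.
\end{Definition}

\begin{Example}
The Temperley--Lieb, Motzkin, planar rook, planar partition, Brauer, rook, rook-Brauer and partition monoids are submonoids of $\Pa_n$. In each of them the $J$-cells are totally ordered by the number of through strands, see \cite[Sections 4 and 5]{KST}. Hence all their cell submonoids and cell subquotients are diagram platforms.
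\end{Example}

\begin{Remark}
Rees factors need a separate argument. Two diagrams whose products both lie in $I_l$ commute in $\mon/I_l$ even if they do not commute in $\mon$. Moreover, the attacker has to decide whether the key is zero, since that bit could itself serve as the shared secret.
\end{Remark}

\subsection{Breaking commuting protocols}

We use the notation of Section \ref{SS:Protocol}.

\begin{Theorem}\label{T:Diagram}
Consider any commuting protocol on a diagram platform $\mon/I_l$ with $\mon\subset\Pa_n$.
\begin{enumerate}
\item Let $l=0$. Suppose that the secret of B lies in the submonoid of $\mon\times\mon^{op}$ generated by $r\geq1$ public pairs, each commuting with the secret of A. Then a deterministic algorithm always computes the key from these pairs and $g,x,y$, with $O(rn^{12})$ operations.
\item Let $l$ be arbitrary. There is an algorithm which takes $l,g,x,y$ and $m\geq1$ independent samples from the distribution of the secret of B, uses $O(mn^{12})$ operations, and returns the key with probability $1-O(n^4/m)$.
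\end{enumerate}
The implied constants are absolute, and the bound in (b) holds for each fixed secret of A.
\end{Theorem}

\begin{proof}
Let $V=\K^n\oplus\K^n$, with summands for the bottom and the top row. To a pair $(c,c')$ of diagrams attach the split relation $\rho(c,c')=[c']^{-1}\oplus[c]$. By Lemma \ref{L:Embed} this is a homomorphism $\mon\times\mon^{op}\to\Rel(V)$, and
\begin{gather*}
\rho(c,c')\big([d]\big)=[cdc']\qquad\text{for all }d\in\Pa_n.
\end{gather*}
We apply Section \ref{S:Attack} to the subspaces $[g]$ and $[x]$.

\textit{(a).} Let $\B$ consist of the images under $\rho$ of the public pairs. Then $\rho(a,a')$ is a witness, so $\kappa([y])=[aya']$ by Theorem \ref{T:Main}. We read off the key using Lemma \ref{L:Embed}.

\textit{(b), the algorithm.} If $x$ or $y$ is the zero element, then so is the key. Otherwise $g$, $x$, $y$ and the entries of both secrets are diagrams outside $I_l$. Call a possible secret $(c,c')$ of B \emph{live} if $cxc'$ is not the collapsed ideal. The attacker can test this. For a live pair we have $caga'c'\notin I_l$, so $ca\notin I_l$ and $a'c'\notin I_l$. Therefore the equations $ac=ca$ and $a'c'=c'a'$ hold in $\mon$ itself.

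Let $\B$ consist of the images under $\rho$ of the live samples. We have just seen that $\rho(a,a')$ is a witness. If $[y]$ is certified and $\kappa([y])=[d]$ for a diagram $d$ with at least $l$ through strands, then return $d$. Otherwise return zero, or anything if $I_l$ is empty.

\textit{(b), correctness.} Suppose first that the actual secret $(b,b')$ is not live, so that the key is zero. Then the product $aya'$, formed in $\mon$, lies in $I_l$. Hence $\rho(a,a')([y])$ has rank less than $l$. By Lemma \ref{L:Certified}(a) the algorithm returns zero, as it should.

Suppose next that $(b,b')$ is live, and let $\B'$ be $\B$ with $\rho(b,b')$ appended. Then $\rho(a,a')$ is also a witness for $\B'$. By Theorem \ref{T:Main} and Lemma \ref{L:Certified}(b), the algorithm would return the key if it were run with $\B'$. Its output depends on the list only through the profile. So it can fail only if the appended entry is essential in $\B'$.

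Finally, fix the secret of A, with $x$ nonzero. The actual secret of B and the samples are $m+1$ independent and identically distributed pairs. By Lemma \ref{L:Essential}, only $O(n^4)$ of them are essential in the list formed by the live ones. By symmetry, the actual secret is one of these with probability $O(n^4)/(m+1)$.
\end{proof}

\begin{Example}
In Stickel's protocol two elements $u,v\in\mon$ are public, the messages are $u^iv^j$ and $u^{i'}v^{j'}$, and the key is $u^{i+i'}v^{j+j'}$. Theorem \ref{T:Diagram}(a) applies with $g=1$ and the two pairs $(u,1)$ and $(1,v)$. The running time does not depend on the exponents.
\end{Example}

\begin{Remark}
For linear actions, Chen--Zhou \cite{CZ} observed that samples can replace generators in the linear decomposition attack. The symmetry argument above is the usual leave-one-out argument of learning theory, and Lemma \ref{L:Essential} plays the role of a sample compression bound in the sense of \cite{FW}.
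\end{Remark}

\begin{Conclusion}
No choice of commuting elements and no cell truncation makes a commuting protocol on these monoids secure against polynomial-time attackers. More generally, Theorem \ref{T:Main} applies to every monoid that embeds into $\Rel(\F_q^n)$ with efficient encoding and decoding. So a platform has to be tested against the least dimension of a faithful representation by \emph{linear relations}. For the truncated Temperley--Lieb monoids of \cite{KST} this dimension is at most $n$ over every field, in spite of their exponential representation gap.
\end{Conclusion}

\section{Commutation on one orbit}

For the two parties to agree on a key, it is enough that their secrets commute as transformations of a stable subset containing $g$. This is the setting of key exchange from monoid actions \cite{MMR}, \cite{MP}. For matrices it makes no difference, since commutation passes to the linear span of the subset. For diagrams the difference is decisive.

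\subsection{Formulas as planar diagrams}

By a \emph{formula} we mean a rooted binary tree whose inner nodes are labeled $\wedge$ or $\vee$. It has a truth value once each leaf has one.

A \emph{network} is a row of points with two noncrossing partitions, a lower one $\lambda$ and an upper one $\upsilon$. Its first and last points are its \emph{terminals}. We regard it as a graph whose vertices are the blocks of $\lambda$ and of $\upsilon$, with each point giving an edge between its two blocks. To \emph{cut} a point is to delete this edge.

\begin{Lemma}\label{L:Network}
From a formula with $m$ leaves one can construct in polynomial time a network with $3m$ points, together with distinct nonterminal points assigned to the leaves, such that the following holds for all truth values of the leaves. After the points of the false leaves are cut, the terminals are connected if and only if the formula is true. Moreover, the terminals lie in different blocks of $\upsilon$.
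\end{Lemma}

\begin{proof}
For a leaf take $\lambda=\{\{1,2\},\{3\}\}$ and $\upsilon=\{\{1\},\{2,3\}\}$, and assign the point $2$ to it. For an inner node place the networks of its two children side by side. For $\wedge$, merge the upper blocks of the last point of the left network and the first point of the right one. For $\vee$, merge the upper blocks of the two first points, and merge the lower blocks of the two last points. These are series and parallel compositions, which proves the claim about connectivity.

In a noncrossing partition, no point in the block of a terminal lies between two points of another block. Hence the merged partitions are again noncrossing. The last claim follows by making all leaves false.
\end{proof}

\begin{Remark}
These are Shannon's series-parallel relay circuits \cite{Sh}, drawn on two sides of a line. Computing by joining one party's wiring to another's is also the idea of the garden-hose model \cite{BFSS}.
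\end{Remark}

\subsection{Diffie--Hellman inside the Temperley--Lieb monoid}

We use two known facts. First, by Beame--Cook--Hoover \cite{BCH}, the product of $k$ integers with $k$ bits and the division of $k$-bit integers with remainder are computed by Boolean circuits of bounded fan-in and depth $O(\log k)$, constructible in time polynomial in $k$. Second, the monoid of planar diagrams in $\Pa_n$ is isomorphic to $\TL_{2n}$, see \cite[(1.5)]{HR}. The isomorphism traces the boundaries of the blocks, and it is computable in polynomial time in both directions.

\begin{Theorem}\label{T:DH}
Let $p$ be a prime and let $\gamma\in\F_p^\ast$. There are $n\leq(\log p+2)^{O(1)}$, elements $g,a_s,b_t\in\TL_n$ for $0\leq s,t<p$, and injections $X,Y,Z\colon\F_p^\ast\to\TL_n$ with the following properties.
\begin{enumerate}
\item All of these, and the inverses of $X,Y,Z$ on their images, are computable in time polynomial in $\log p$.
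\item We have $a_sg=X(\gamma^s)$, $b_tg=Y(\gamma^t)$ and $a_sb_tg=b_ta_sg=Z(\gamma^{st})$.
\item The monoid generated by the $a_s$ and the monoid generated by the $b_t$ have commuting actions on the smallest subset of $\TL_n$ that contains $g$ and is stable under left multiplication by both.
\end{enumerate}
\end{Theorem}

\begin{proof}
It suffices to work with planar partition diagrams. Let $p$ have $k$ bits. We write $o_m\colon0\to m$ and $o_m^\ast\colon m\to0$ for the diagrams with only singleton blocks.

\textit{Encoding exponentiation.} For $h\in\F_p^\ast$ let $\eta(h)$ be the list of binary expansions of the residues $h,h^2,h^4,\dots,h^{2^{k-1}}$. Then $h^s$ is the product modulo $p$ of the entries selected by the bits of $s$. Unfold the circuits of \cite{BCH} into trees and push the negations to the leaves. We obtain, for each of the $k$ bits of $h^s$, a formula of polynomial size whose leaves are bits of $s$ or $\eta(h)$, or negations of such bits.

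Place the $k$ networks from Lemma \ref{L:Network} side by side, on $M$ points in total. Their lower partitions form a planar diagram $\lambda\colon0\to M$. Their upper partitions give a diagram $\upsilon\colon M\to2k$, in which the blocks of the terminals of the $j$th network are joined to the top points $2j-1$ and $2j$. These blocks are distinct and are not nested in other blocks, so $\upsilon$ is planar.

Let $e_h\colon M\to M$ be the identity with those strands replaced by two singletons that belong to false leaves reading $\eta(h)$. Define $e'_s$ in the same way for the leaves reading $s$. Let $z(h)\colon0\to2k$ join the points $2j-1$ and $2j$ when the $j$th bit of $h$ is $1$, with all other points singletons. Lemma \ref{L:Network} gives
\begin{gather}\label{Eq:Read}
\upsilon e'_se_h\lambda=z(h^s),\qquad e_ho_M=o_M,\qquad\upsilon e'_so_M=o_{2k}.
\end{gather}

\textit{The secrets.} Define planar diagrams on $3M+2k$ strands by
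\begin{align*}
a_s&=o_M\otimes e_{\gamma^s}\otimes o_M^\ast\otimes o_M\otimes\upsilon e'_s\otimes o_{2k}^\ast,\\
b_t&=o_{2M}\otimes e_{\gamma^t}\otimes\upsilon e'_t\otimes o_{M+2k}^\ast.
\end{align*}
For $c_1,c_2,c_3\colon0\to M$ and $c_4\colon0\to2k$ write $(c_1,c_2,c_3,c_4)$ for the monoid element $(c_1\otimes c_2\otimes c_3\otimes c_4)o_{3M+2k}^\ast$. Omitting the subscripts of $o$, we have
\begin{align*}
a_s(c_1,c_2,c_3,c_4)&=(o,\;e_{\gamma^s}c_1,\;o,\;\upsilon e'_sc_3),\\
b_t(c_1,c_2,c_3,c_4)&=(o,\;o,\;e_{\gamma^t}c_1,\;\upsilon e'_tc_2).
\end{align*}
Put
\begin{gather*}
g=(\lambda,o,o,o),\quad X(h)=(o,e_h\lambda,o,o),\quad Y(h)=(o,o,e_h\lambda,o),\quad Z(h)=(o,o,o,z(h)).
\end{gather*}

\textit{Verification.} Part (b) follows from \eqref{Eq:Read}. All constructions take polynomial time, and $h$ is recovered from $e_h\lambda$ as $\upsilon e'_1e_h\lambda=z(h)$. This proves injectivity and (a). By \eqref{Eq:Read}, every product of three or more generators sends $g$ to $(o,o,o,o)$. So $a_sb_t$ and $b_ta_s$ agree on all elements of the orbit other than $g$, and they agree on $g$ by (b). This proves (c).
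\end{proof}

\begin{Conclusion}
Computing the key $a_sb_tg$ from the messages $a_sg$ and $b_tg$ is polynomial-time equivalent to computing $\gamma^{st}$ from $\gamma^s$ and $\gamma^t$. Thus Temperley--Lieb diagrams can carry a key exchange as secure as the classical one. By Theorem \ref{T:Diagram}, this becomes impossible as soon as the secrets commute as diagrams.
\end{Conclusion}

\end{document}
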